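\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A short proof that profinite rigidity can depend on finite presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\wh{\widehat}
\def\wt{\widetilde}
\def\ov{\overline}
\def\G{\Gamma}
\def\D{\Delta}
\def\La{\Lambda}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\<{\langle}
\def\>{\rangle}
\def\onto{\twoheadrightarrow}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\G$ be the fundamental group of a Seifert fibred space over $S^2(3,3,4)$, $S^2(3,3,6)$ or $S^2(2,5,5)$. Bridson, Reid and Spitler proved that the finitely generated, residually finite groups with the same profinite completion as $\G\times\G$ all embed in it as Grothendieck pairs, that they fall into infinitely many isomorphism classes, and that only $\G\times\G$ itself is finitely presented. We give a short proof. It needs neither the profinite classification of Seifert fibred spaces nor the subgroup theory of products of surface groups.
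\end{abstract}

\maketitle

\section{Introduction}

A residually finite group $G$ is {\em profinitely rigid} in a class of groups if every residually finite member of the class with profinite completion $\wh G$ is isomorphic to $G$. The first groups that contain non-abelian free subgroups and are rigid among all finitely generated groups were found by Bridson, McReynolds, Reid and Spitler \cite{BMRS1,BMRS2}. Bridson, Reid and Spitler then discovered that a group can be rigid among finitely presented groups without being rigid among finitely generated ones. Our purpose is to give a short proof of their theorem \cite[Theorem 1.1]{BRS}.

We call an embedding $\La\hookrightarrow G$ of finitely generated, residually finite groups a {\em Grothendieck pair} if it induces an isomorphism $\wh\La\to\wh G$; we allow $\La=G$.

\begin{theorem}[Bridson--Reid--Spitler]\label{t:main}
Let $M$ be any Seifert fibred space over $S^2(3,3,4)$, $S^2(3,3,6)$ or $S^2(2,5,5)$. Then $\G=\pi_1M$ is finitely presented and residually finite, and the following hold.
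\begin{enumerate}
\item A finitely presented, residually finite group with profinite completion $\wh\G\times\wh\G$ is isomorphic to $\G\times\G$.
\item The finitely generated, residually finite groups $\La$ with $\wh\La\cong\wh\G\times\wh\G$ fall into infinitely many isomorphism classes.
\item For each such $\La$ there is a Grothendieck pair $\La\hookrightarrow\G\times\G$.
\end{enumerate}
\end{theorem}

As in \cite{BRS}, the proof divides into three statements. Throughout, $\G$ is as in Theorem \ref{t:main} and $\pi:\G\to\D$ is the projection to the triangle group of the base. A subgroup of a direct product is {\em subdirect} if it maps onto each factor, and a subgroup of a discrete group is {\em dense} if it maps onto every finite quotient.

\begin{theorem}\label{t:embed}
Let $\La<\wh\G\times\wh\G$ be a finitely generated subgroup whose inclusion induces an isomorphism $\wh\La\to\wh\G\times\wh\G$. Then there is an automorphism $\theta$ of $\wh\G\times\wh\G$ such that $\theta(\La)\le\G\times\G$ and the image of $\theta(\La)$ in $\D\times\D$ is subdirect.
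\end{theorem}

\begin{theorem}\label{t:fp}
If $\La\le\G\times\G$ is dense and finitely presented, and its image in $\D\times\D$ is subdirect, then $\La=\G\times\G$.
\end{theorem}

\begin{theorem}\label{t:many}
There are Grothendieck pairs $P_n\hookrightarrow\G\times\G$, $n\ge1$, with the $P_n$ pairwise non-isomorphic.
\end{theorem}

In Theorem \ref{t:embed}, the embedding $\theta|_\La$ induces $\theta$ on completions, so it is a Grothendieck pair. This gives Theorem \ref{t:main}(3). Adding Theorem \ref{t:fp} gives (1), and Theorem \ref{t:many} gives (2). The residual finiteness of $\G$ is Lemma \ref{l:basic}(3).

We now describe the ideas and their sources. The proof of Theorem \ref{t:embed} starts, as in \cite{BRS}, by counting $\ell$-adic representations. This is the method of Galois rigidity from \cite{BMRS1,Spit}, and we prove the little of it that is needed. We then identify the image of each representation from its signature, using a deformation argument from \cite[\S5]{BMRS2}. This makes maximal orders, type numbers and the study of subgroups of $\D$ unnecessary. The two direct factors are told apart by the observation that a group generated by torsion maps trivially to a torsion-free group.

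At this point \cite{BRS} shows that the projections of $\La$ are $3$-manifold groups, using goodness and a theorem of Zimmermann, and then applies Wilkes' classification \cite{Wil}. Instead we lift automorphisms from $\wh\D$ to $\wh\G$, after which $\La$ is forced into $\G\times\G$ because $\wh\Z/\Z$ is torsion-free. The lifting lemma is a form of Wilkes' calculation of the action of $\Aut(\wh\D)$ on second cohomology (see also \cite{Piw}); we prove it by looking at one abelianisation.

Theorem \ref{t:fp} belongs to a line of work that runs from \cite{BaR} through \cite{BHMS}, and its counterpart in \cite{BRS} is deduced from the separability theorem of Bridson and Wilton \cite{BW}. We prove it by intersecting two tori in a product of surfaces.

For Theorem \ref{t:many} we use the fibre products of Platonov and Tavgen \cite{PT}, universal central extensions as in Bass and Lubotzky \cite{BL}, and the idea from \cite{BRS} that a reflection removes the obstruction to lifting. Here the lift is given by a formula. In \cite{BRS}, and in the later account \cite{BR}, the fibre products are distinguished by controlling the torsion in small cancellation quotients. We need no such control, because $\Out(\D)$ is finite.

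Beyond textbook material and Higman's group, we quote two general results: the description of torsion in the completion of a Fuchsian group (Theorem \ref{t:BCR}) and the common quotient theorem (Theorem \ref{t:hull}). Versions of both are used in \cite{BRS}. No result of \cite{BRS} is assumed. That paper also has results about other base orbifolds, which we do not revisit.

\section{Preliminaries}

\subsection{The groups}

Order the cone points so that $(p_1,p_2,p_3)$ is $(3,3,4)$, $(3,3,6)$ or $(5,5,2)$. Thus $p_1=p_2$ is odd and $p_3$ is even. We have
\begin{align*}
\D&=\<x_1,x_2,x_3\mid x_i^{p_i}=1,\ x_1x_2x_3=1\>,\\
\G&=\<x_1,x_2,x_3,z\mid z\text{ central},\ x_i^{p_i}=z^{\beta_i},\ x_1x_2x_3=1\>,
\end{align*}
where $\beta_i$ is an integer coprime to $p_i$. (The customary relation $x_1x_2x_3=z^b$ has been absorbed into the choice of $x_3$.) The kernel $Z=\<z\>$ of $\pi$ is infinite cyclic. We also write $\pi$ for the map $\wh\G\to\wh\D$, whose kernel is the closure $\ov Z$.

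We use the following standard facts. The group $\D$ is residually finite, its non-trivial normal subgroups have trivial centraliser, and $\Out(\D)$ is finite. Finitely generated residually finite groups are Hopfian, as are finitely generated profinite groups. Maps between profinite groups are understood to be continuous.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item $H_1(\G,\Z)$ is finite of odd order.
\item Let $A$ be a central subgroup of a group $E$, with $a^2=1$ for all $a\in A$. For every homomorphism $\phi:\D\to E/A$, the map $\phi\pi$ has a unique lift $\G\to E$.
\item The natural map $\wh Z\to\ov Z$ is an isomorphism, and $\G$ is residually finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The relation matrix has determinant $\pm(\beta_1p_2p_3+p_1\beta_2p_3+p_1p_2\beta_3)$, which is odd.

(2) Choose lifts $y_i$ of $\phi(x_i)$ with $y_1y_2y_3=1$, and let $\epsilon_i=y_i^{p_i}\in A$. Put $\eta_i=\epsilon_i\epsilon_3^{\beta_i}$ for $i=1,2$, and $\eta_3=\eta_1\eta_2$. Then $x_i\mapsto y_i\eta_i$, $z\mapsto\epsilon_3$ respects the relations of $\G$. Two lifts differ by a homomorphism $\G\to A$, which is trivial by (1).

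(3) The preimage in $\G$ of a torsion-free subgroup of finite index in $\D$ has a presentation $\<a_j,b_j,z\mid z\text{ central},\ \prod[a_j,b_j]=z^e\>$. Map it to the Heisenberg group $\<u,v\>$ over $\Z/n$ by $a_1\mapsto u^e$, $b_1\mapsto v$, $z\mapsto[u,v]$, killing the other generators. The kernel has finite index in $\G$ and meets $Z$ in $\<z^n\>$. As $n$ is arbitrary and $\D$ is residually finite, both claims follow.
\end{proof}

\subsection{Centres and torsion}

\begin{lemma}\label{l:centre}
$\wh\D$ has trivial centre.
\end{lemma}

\begin{proof}
Let $S\lhd\D$ be torsion-free of finite index. The group $\D/S$ acts faithfully on $H_1(S,\Z)$, because a non-trivial orientation-preserving isometry of the closed surface $\mathbb H^2/S$ has non-negative Lefschetz number, while the Euler characteristic is negative. A central element of $\wh\D$ acts trivially on the abelianisation $H_1(S,\Z)\otimes\wh\Z$ of $\ov S$, so it lies in $\ov S$. The subgroups $\ov S$ have trivial intersection.
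\end{proof}

The following is the case of \cite[Theorem 5.1]{BCR} that we need.

\begin{theorem}[Bridson--Conder--Reid]\label{t:BCR}
Every finite subgroup of $\wh\D$ is conjugate into one of $\<x_1\>$, $\<x_2\>$, $\<x_3\>$. These are maximal finite subgroups of $\wh\D$, and no two of them are conjugate.
\end{theorem}

\section{Galois rigidity}\label{s:galois}

In the three cases put $d=2,3,5$ respectively, and let $K=\Q(\sqrt d)$. The ring of integers $R_K$ has a unique prime ideal $\mathcal P$ above $2$.

Call a representation in $\SL_2$ {\em essential} if it is absolutely irreducible and has infinite image. Write $X(G)$ for the set of conjugacy classes of essential representations $G\to\SL_2(\C)$. For $g,h\in\SL_2$, with $t_1=\tr g$, $t_2=\tr h$ and $t_3=\tr gh$, put
$$
\delta(g,h)=\tr[g,h]-2=t_1^2+t_2^2+t_3^2-t_1t_2t_3-4 .
$$
Recall that $\<g,h\>$ is irreducible exactly when $\delta(g,h)\ne0$, and that $(t_1,t_2,t_3)$ then determines $(g,h)$ up to conjugacy. All traces in $\<g,h\>$ are integer polynomials in the $t_i$. We shall also use the following consequence of Burnside's theorem.
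\begin{enumerate}
\item[$(\dagger)$] An absolutely irreducible subgroup of $\SL_2$ contains a basis of the matrix algebra. If its traces lie in a ring $R$, then it is contained in the $R$-span of the dual basis for the trace form.
\end{enumerate}

The next calculation is essentially that of \cite[Proposition 3.3]{BMRS2}.

\begin{lemma}\label{l:reps}
$|X(\G)|=2$. For each essential $\rho:\G\to\SL_2(\C)$, the traces lie in $R_K$ and generate $K$, the matrix $\rho(x_1)$ has order $p_1$ or $2p_1$, and $\delta(\rho(x_1),\rho(x_2))$ generates $\mathcal P$. Every essential representation of $\G\times\G$ factors through a coordinate projection, and $|X(\G\times\G)|=4$.
\end{lemma}

\begin{proof}
Irreducibility gives $\rho(z)=\pm1$ and shows that no $\rho(x_i)$ is central. For $i=1,2$ choose $y_i=\pm\rho(x_i)$ with $y_i^{p_i}=-1$. The trace triple $(t_1,t_2,t_3)$ of $(y_1,y_2)$ determines the induced map $\D\to\PSL_2(\C)$ up to conjugacy, and hence determines $\rho$, by Lemma \ref{l:basic}(2).

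Suppose $p_1=3$. Then $t_1=t_2=1$ and $\delta=(t_3-2)(t_3+1)$, where $t_3=2\cos(k\pi/p_3)$ with $0<k<p_3$. The value $t_3=-1$ is reducible. If $t_3$ is $0$ or $1$, then one of $y_1y_2^{\pm1}$ has trace $0$, so the projective image is a quotient of $\D(3,3,2)\cong A_4$. This leaves $t_3=\pm\sqrt2$, $\delta=\mp\sqrt2$ when $p_3=4$, and $t_3=\pm\sqrt3$, $\delta=1\mp\sqrt3$ when $p_3=6$.

Suppose $p_1=5$. Then $t_3=0$, and $t_1,t_2$ are roots of $t^2=t+1$. If they are distinct, then $\tr(y_1^3y_2)=-t_1t_2=1$. The projective image, being generated by $y_1^2$ and $y_1y_2$, is then a quotient of $\D(5,2,3)\cong A_5$. This leaves $t_1=t_2=t$, with $\delta=2/t$.

In each case two Galois conjugate triples remain, and $\delta$ generates $\mathcal P$. Both triples occur: take the lift to $\G$ of the Fuchsian representation of $\D$, and its Galois conjugate. This proves the assertions about $\G$.

Now consider an irreducible representation of $\G\times\G$. Suppose that the first factor acts neither irreducibly nor by scalars. Then it has one or two invariant lines. The second factor permutes these, and fixes them because it has no subgroup of index $2$. This is a contradiction. So, by Schur's lemma, one of the two factors acts by scalars $\pm1$, and hence trivially.
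\end{proof}

For the rest of this section and the next, $\La$ is as in Theorem \ref{t:embed}, and we identify $\wh\La$ with $\wh\G\times\wh\G$. Note that $H_1(\La,\Z)$ is finite of odd order. The letter $\iota$ will denote a field isomorphism $\C\to\ov\Q_\ell$, for some prime $\ell$.

\begin{lemma}\label{l:count}
$|X(\La)|=4$. If $\rho:\La\to\SL_2(\C)$ is essential, then its traces are algebraic integers, and for every $\iota$ the representation $\iota\rho$ extends continuously to $\wh\La$. The restriction of this extension to $\G\times\G$ is essential.
\end{lemma}

\begin{proof}
Let $G$ be finitely generated and let $\rho:G\to\SL_2(\C)$ be essential. Then $\iota\rho(G)\le\SL_2(k)$ for some finite extension $k$ of $\Q_\ell$. Call $\rho$ {\em $\iota$-integral} if the traces of $\iota\rho$ are integral. By $(\dagger)$, this holds exactly when $\iota\rho(G)$ has compact closure, that is, when $\iota\rho$ extends continuously to $\wh G$. Being essential and being conjugate can both be tested on a dense subgroup. So the $\iota$-integral classes in $X(G)$ correspond bijectively to the classes of continuous essential representations of $\wh G$ over finite extensions of $\Q_\ell$. Applying this to $\G\times\G$ and to $\La$, we find that for each $\iota$ exactly four classes in $X(\La)$ are $\iota$-integral.

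Any finitely many representations of $\La$ are $\iota$-integral for a common $\iota$. Indeed, their entries lie in a finitely generated ring $R\subset\C$, and by Noether normalisation some $R[1/n]$ is integral over a polynomial ring $\Z[1/n][T_1,\dots,T_r]$. Take $\ell\nmid n$, and let $\iota$ send the $T_j$ to algebraically independent elements of $\Z_\ell$.

It follows that $|X(\La)|=4$ and that all four classes are $\iota$-integral for every $\iota$. A complex number that is integral under every $\iota$ is an algebraic integer.
\end{proof}

\begin{proposition}\label{p:image}
If $\rho:\La\to\SL_2(\C)$ is essential, then the image $L$ of $\rho(\La)$ in $\PSL_2(\C)$ is isomorphic to $\D$.
\end{proposition}

\begin{proof}
{\em Step 1: the trace field is $K$.} The traces are algebraic and lie in a finitely generated field, so they generate a number field $F$. Let $w$ be a place of $F$ above $\ell$, and choose $\iota$ inducing $w$. Finite extensions of $\Q_\ell$ are closed in $\ov\Q_\ell$, so the traces of $\La$, of $\wh\La$ and of $\G\times\G$ under $\iota\rho$ all generate the same extension of $\Q_\ell$. By Lemma \ref{l:reps}, $F_w\cong\Q_\ell(\sqrt d)$. Thus every prime that splits in $K$ splits completely in $F$, and Bauer's theorem \cite[VII.13.9]{Neu} gives $F\subseteq K$. Taking $\ell=2$ shows that $F\neq\Q$.

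{\em Step 2: finite ramification.} By $(\dagger)$, the $K$-span $B$ of $\rho(\La)$ is a quaternion algebra over $K$, and the $R_K$-span of $\rho(\La)$ is an order in $B$. (See \cite[Chapters 2 and 7]{MR} for the facts about quaternion algebras that we use.) For $g,h$ of norm $1$, the element $j=gh-hg$ satisfies $j^2=\delta(g,h)$ and anticommutes with $2g-\tr g$. The valuation ring of a quaternion division algebra over a local field has commutative residue field. Therefore, for each finite place $w$:
\begin{enumerate}
\item[$(*)$] if $B_w$ is a division algebra, then $\delta(g,h)$ is a non-unit for all $g,h\in B_w$ of norm $1$.
\end{enumerate}

With $\iota$ as in Step 1, we identify $B_w$ with the $\Q_\ell(\sqrt d)$-span of $\iota\rho(\La)$. This span is closed, so it contains the image of $\G\times\G$. In particular it contains the images $g,h$ of $x_1,x_2$ under an essential representation of $\G$. If $\ell$ is odd, then $\delta(g,h)$ is a unit, so $B_w$ is split by $(*)$. If $\ell=2$, then $\delta(g,h)$ is a uniformiser. Moreover $K_w(g)$ is the unramified quadratic extension of $K_w$: it is obtained by adjoining a primitive $p_1$-th root of unity, and the residue field of $K_w$ has order $2$ when $p_1=3$ and order $4$ when $p_1=5$. So $j^2$ is not a norm from $K_w(g)$, and $B_w$ is a division algebra. Hence $\mathcal P$ is the only finite place at which $B$ ramifies, as in Takeuchi's tables \cite{Tak} for $\D$.

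{\em Step 3: $L$ is Fuchsian.} By Hilbert reciprocity, $B$ ramifies at an even number of places, hence at exactly one of the two real places of $K$. Thus $B\otimes_\Q\R$ is the product of $M_2(\R)$ and Hamilton's quaternions. An order is discrete in this product, and the norm-one group of the second factor is compact. So, after applying an automorphism of $\C$ and conjugating, we may assume that $\rho(\La)$ is a discrete subgroup of $\SL_2(\R)$. The Fuchsian group $L$ is infinite and has no subgroup of index $2$, so it is non-elementary.

{\em Step 4: the signature.} A finitely generated non-elementary Fuchsian group that is not a cocompact triangle group can be deformed non-trivially along a path of discrete faithful representations (cusps may be opened into funnels). Such a path for $L$ would lift to a path of representations $\La\to\SL_2(\R)$ starting at $\rho$, since each relation of $\La$ evaluates continuously in $\{\pm1\}$. This would make $X(\La)$ infinite. Hence $L$ is a hyperbolic triangle group $\D(m_1,m_2,m_3)$.

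At most one $m_i$ is even, since $L$ has no subgroup of index $2$. Also $c_i=2\cos(\pi/m_i)$ lies in $K$, so $m_i$ belongs to $\{2,3,4\}$, $\{2,3,6\}$ or $\{2,3,5\}$ according as $d=2$, $3$ or $5$. For $d=2$ and $d=3$ the only such hyperbolic triples are $(3,3,4)$ and $(3,3,6)$. For $d=5$ they are $(2,5,5)$, $(3,3,5)$, $(3,5,5)$ and $(5,5,5)$. Lifts $g,h\in B$ of two standard generators of $L$ satisfy
$$
\delta(g,h)=c_1^2+c_2^2+c_3^2+c_1c_2c_3-4 .
$$
For the last three triples this equals $\sqrt5$, $3\varphi$ and $5\varphi$, where $\varphi=(1+\sqrt5)/2$. These are units at $\mathcal P$, which $(*)$ forbids. So $L\cong\D$ in all cases.
\end{proof}

\section{Reducing to Grothendieck pairs: proof of Theorem \ref{t:embed}}\label{s:embed}

Let $\pr_1,\pr_2$ be the coordinate projections of $\wh\G\times\wh\G$. Call an automorphism of $\wh\D$ {\em pure} if it sends each $\<x_i\>$ to a conjugate of itself.

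\begin{lemma}\label{l:base}
For $i=1,2$ there is a pure automorphism $\alpha_i$ of $\wh\D$ such that $\alpha_i\pi\pr_i(\La)=\D$.
\end{lemma}

\begin{proof}
Take $i=1$; the other case is symmetric. By Lemma \ref{l:reps} and $(\dagger)$, there is a continuous essential representation $\tau:\wh\G\to\SL_2(k)$ with $k$ finite over some $\Q_\ell$. Let $\ov\tau$ be its projectivisation. Proposition \ref{p:image}, applied to $\tau\pr_1|_\La$, shows that $\ov\tau\pr_1|_\La$ is a composite
$$
\La\overset{q}{\onto}\D\overset{\sigma}{\hookrightarrow}\ov\tau(\wh\G).
$$
The last group is profinite, so $\ov\tau\pr_1=\wh\sigma\,\wh q$ on $\wh\La$. Since $\sigma$ is injective, Theorem \ref{t:BCR} shows that $\ker\wh\sigma$ is torsion-free.

By Lemma \ref{l:centre}, the epimorphism $\wh q$ kills $\ov Z\times\ov Z$, so it induces an epimorphism $\wh\D\times\wh\D\to\wh\D$. This carries the second factor into $\ker\wh\sigma$. That factor is topologically generated by torsion elements, so it is killed. Hence $\wh q=\alpha_1\pi\pr_1$ for a surjective endomorphism $\alpha_1$ of $\wh\D$, which is an automorphism by the Hopf property.

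By Theorem \ref{t:BCR}, $\alpha_1$ permutes the conjugacy classes of the three subgroups $\<x_j\>$. It fixes the class of $\<x_3\>$, the only one of even order. If it exchanges the other two, follow it by the automorphism $(x_1,x_2,x_3)\mapsto(x_2,\,x_2^{-1}x_1x_2,\,x_3)$ of $\D$.
\end{proof}

\begin{lemma}\label{l:lift}
Every pure automorphism $\alpha$ of $\wh\D$ is induced by an automorphism of $\wh\G$.
\end{lemma}

\begin{proof}
Let $E=\<x_1,x_2,x_3\mid x_i^{p_i}\text{ central},\ x_1x_2x_3=1\>$, which maps to $\G$ and to $\D$ in the obvious way. The kernel of $\wh E\to\wh\D$ consists of the central elements $\prod x_i^{p_in_i}$ with $n_i\in\wh\Z$. As $\alpha$ is pure, $\alpha(x_i)$ has a lift to $\wh E$ of the form $u_i=g_ix_i^{k_i}g_i^{-1}$. The product $u_1u_2u_3$ lies in the kernel. So, after changing each $k_i$ by an element of $p_i\wh\Z$, we have $u_1u_2u_3=1$. The abelianisation of $\wh E$ is $\wh\Z^3/\wh\Z(1,1,1)$, and reading this equation there gives $k_1=k_2=k_3=:\kappa$.

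The images of the $u_i$ in $\wh\G$ therefore satisfy $u_i^{p_i}=(z^\kappa)^{\beta_i}$ and $u_1u_2u_3=1$. Hence $x_i\mapsto u_i$, $z\mapsto z^\kappa$ defines an endomorphism of $\wh\G$ that induces $\alpha$. Do the same for $\alpha^{-1}$. Each composite of the two endomorphisms induces the identity on $\wh\D$, so it has the form $g\mapsto g\,\chi(g)$ for a homomorphism $\chi:\wh\G\to\ov Z$. By Lemma \ref{l:basic}, $\wh\G$ has finite abelianisation and $\ov Z$ is torsion-free. So $\chi$ is trivial, and the two endomorphisms are mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:embed}]
Lift $\alpha_i$ to $\theta_i\in\Aut(\wh\G)$ and put $\theta=\theta_1\times\theta_2$. Then $\pi\pr_i\theta(\La)=\D$, so $\pr_i\theta(\La)\le\G\ov Z$. Since $\D$ is residually finite, $\G\cap\ov Z=Z$. Therefore
$$
\G\ov Z/\G\cong\ov Z/Z\cong\wh\Z/\Z .
$$
This abelian group is torsion-free and $H_1(\La,\Z)$ is finite, so $\La$ maps trivially to it. Thus $\pr_i\theta(\La)\le\G$ for $i=1,2$.
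\end{proof}

\section{Finitely presented subgroups: proof of Theorem \ref{t:fp}}

Let $D$ be the image of $\La$ in $\D\times\D$. It is dense and subdirect. It is also finitely presented, because the kernel of $\La\to D$ is a subgroup of $Z\times Z$. Let $N_1,N_2\lhd\D$ be the intersections of $D$ with the two factors. By Goursat's lemma, $D$ is the fibre product of two epimorphisms $\D\to Q$ with kernels $N_1$ and $N_2$. Since $D$ is dense, $Q$ has no non-trivial finite quotient. In particular $Q$ is perfect.

Choose a torsion-free subgroup $S<\D$ of finite index, so that $S=\pi_1\Sigma$ for a closed oriented hyperbolic surface $\Sigma$. Both maps $S\to Q$ are onto, so $S\cap N_i$ maps onto $H_1(\Sigma,\Z)$. We can therefore choose transverse loops $\gamma_i,\gamma_i'$ in $\Sigma$ that represent elements of $S\cap N_i$ and have algebraic intersection number $1$. The singular tori
$$
T=\gamma_1\times\gamma_2,\qquad T'=\gamma_1'\times\gamma_2'
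$$
in $\Sigma\times\Sigma$ are transverse, and $T\cdot T'=\pm1$.

Let $Y\to\Sigma\times\Sigma$ be the covering with fundamental group $D_0=D\cap(S\times S)$. The fundamental groups of both tori map into $(S\cap N_1)\times(S\cap N_2)$, which is normal in $S\times S$ and contained in $D_0$. So each torus lifts to $Y$ through every point above its base point.

Suppose that the covering is infinite. As $Y$ is aspherical and $D_0$ is finitely presented, $H_2(Y,\Z)$ is finitely generated, and so it is carried by a compact set $C\subset Y$. Only finitely many of the infinitely many lifts of $T'$ meet $C$. Choose a lift $\wt T'$ that misses $C$. Then $\wt T'$ has intersection number $0$ with every class in $H_2(Y,\Z)$. On the other hand, each crossing of $T$ with $T'$ lifts to a crossing of $\wt T'$ with exactly one lift $\wt T$ of $T$, so
$$
\sum_{\wt T}\wt T\cdot\wt T'=T\cdot T'=\pm1 .
$$
This is a contradiction.

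Thus $D$ has finite index in $\D\times\D$, and being dense it equals $\D\times\D$. It follows that $\La\cdot(Z\times Z)=\G\times\G$. Hence $\La$ contains the commutator subgroup of $\G\times\G$, which has finite index by Lemma \ref{l:basic}(1). Using density once more, $\La=\G\times\G$. \qed

\section{Constructing Grothendieck pairs: proof of Theorem \ref{t:many}}

\subsection{Fibre products}

The following criterion goes back to \cite{PT}; see also \cite{BL,BG}. We include a proof.

\begin{proposition}\label{p:PT}
Let $f:\G\to R$ be an epimorphism, where $R$ is finitely presented, has no non-trivial finite quotient, and has $H_2(R,\Z)=0$. Let $P=\{(g,h)\mid f(g)=f(h)\}$. Then $P\hookrightarrow\G\times\G$ is a Grothendieck pair.
\end{proposition}

\begin{proof}
The kernel $N$ of $f$ is the normal closure of a finite set $U$, and $P$ is generated by $U\times1$ and the diagonal. So $P$ is finitely generated. It is dense because $N$ is dense in $\G$. It remains to extend to $\G\times\G$ an arbitrary homomorphism $\phi$ from $P$ to a finite group.

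The subgroup $N_0=\{n\in N\mid\phi(n,1)=\phi(1,n)=1\}$ is normal in $\G$, and $J=N/N_0$ is finite. The centraliser of $J$ in $\G/N_0$ has finite index, so it maps onto $R$, with central kernel. This extension splits because $H_1(R,\Z)=H_2(R,\Z)=0$. Hence $\G/N_0=J\times R$ and $P/(N_0\times N_0)=J\times J\times R$. The map $\phi$ kills the last factor, so it factors through $J\times J$, and the map $P\to J\times J$ extends to $\G\times\G$.
\end{proof}

\subsection{Quotients with no finite images}

We use the common quotient theorem in the form given by Hull \cite[Corollary 7.4]{Hull}. For earlier results of this kind see \cite{Ol,AMO}.

\begin{theorem}[Hull]\label{t:hull}
Let $G_1,G_2$ be finitely generated acylindrically hyperbolic groups with no non-trivial finite normal subgroups, and let $\mathcal F\subset G_1$ be finite. Then $G_1$ and $G_2$ have a common quotient into which $\mathcal F$ injects.
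\end{theorem}

\begin{proposition}\label{p:quot}
For every finite set $\mathcal F\subset\D\smallsetminus\{1\}$, there is an epimorphism $f:\G\to R$ as in Proposition \ref{p:PT} such that $\pi(\ker f)$ is disjoint from $\mathcal F$.
\end{proposition}

\begin{proof}
Take indices modulo $3$, and let
$$
W=\<r_1,r_2,r_3\mid r_i^2=(r_ir_{i+1})^{p_i}=1\>
$$
be the reflection group that contains $\D$ with index $2$, where $x_i=r_ir_{i+1}$. Let $H$ be Higman's group \cite{Hig}, which is infinite and finitely presented and has no non-trivial finite quotient. The non-elementary hyperbolic group $W$ and the free product $H*H$ satisfy the hypotheses of Theorem \ref{t:hull}. So they have a common quotient $Q_0$ in which no element of $\mathcal F$ dies.

Form $Q$ from $W*(H*H)$ by adding finitely many relations, valid in $Q_0$, that express the generators of each of $W$ and $H*H$ as words in the generators of the other. Then $Q$ is a finitely presented common quotient that maps onto $Q_0$. It has no non-trivial finite quotient, so it is perfect and $\D\to Q$ is onto.

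Let $R$ be the universal central extension of $Q$. It is perfect, it has $H_2(R,\Z)=0$, and it is finitely presented because $Q$ is \cite[\S5]{Mil}. A finite quotient of $R$ is both abelian and perfect, hence trivial.

As $p_1$ and $p_2$ are odd, the $r_i$ are conjugate in $W$. Choose mutually conjugate lifts $s_i\in R$ of their images in $Q$. The squares $s_i^2$ are central and conjugate, hence equal. Put $y_i=s_is_{i+1}^{-1}$. Then $y_i$ lifts the image of $x_i$, we have $y_1y_2y_3=1$, and
$$
s_iy_is_i^{-1}=s_{i+1}^2s_{i+1}^{-1}s_i^{-1}=y_i^{-1}.
$$
So the central element $y_i^{p_i}$ equals its own inverse. Let $A$ be the subgroup generated by these three central elements. Then $x_i\mapsto y_i$ defines a homomorphism $\D\to R/A$, and Lemma \ref{l:basic}(2) lifts it to $f:\G\to R$.

The composite of $f$ with $R\to Q$ is the epimorphism $\G\to\D\to Q$. Thus $\pi(\ker f)$ misses $\mathcal F$. Also $f(\G)$ and the centre together generate $R$, so $f(\G)\supseteq[R,R]=R$.
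\end{proof}

\subsection{Telling the fibre products apart}

As in \cite{Br,BRS}, we exploit the fact that a fibre product remembers its projections.

\begin{lemma}\label{l:orbit}
Let $f$ and $P$ be as in Proposition \ref{p:PT}, and let $N=\ker f$. Then $\pi(N)\ne1$, and the $\Aut(\D)$-orbit of $\pi(N)$ is finite and depends only on the isomorphism type of $P$.
\end{lemma}

\begin{proof}
The subgroup $\pi(N)$ is dense in $\D$, hence non-trivial. Its orbit is finite because it is normal and $\Out(\D)$ is finite.

An epimorphism $\phi:P\to\D$ sends $N\times1$ and $1\times N$ to commuting normal subgroups, so it kills one of them. Hence it factors through a coordinate projection $P\to\G$. Since $\D$ is centreless and Hopfian, $\phi$ is one of the two maps $\phi_i=\pi\pr_i|_P$ followed by an automorphism of $\D$. Now $\phi_1(\ker\phi_2)=\phi_2(\ker\phi_1)=\pi(N)$. So the orbit of $\pi(N)$ is the set of non-trivial subgroups of the form $\phi(\ker\phi')$, where $\phi$ and $\phi'$ are epimorphisms $P\to\D$.
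\end{proof}

\begin{proof}[Proof of Theorem \ref{t:many}]
Suppose that fibre products $P_1,\dots,P_{n-1}$ have been constructed, where $n\ge1$. Their orbits from Lemma \ref{l:orbit} contain finitely many subgroups of $\D$ in all. Let $\mathcal F$ consist of one non-trivial element from each of these subgroups. Let $f$ be given by Proposition \ref{p:quot}, and let $P_n$ be its fibre product. By Proposition \ref{p:PT}, $P_n\hookrightarrow\G\times\G$ is a Grothendieck pair. Since $\pi(\ker f)$ misses $\mathcal F$, it lies in none of the earlier orbits. So $P_n$ is not isomorphic to any of $P_1,\dots,P_{n-1}$.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\section{Closing remarks}

Sections \ref{s:galois} and \ref{s:embed} apply to $\G^r$ for any $r\ge1$, with $2r$ essential representations in place of four. For $r=1$ they embed $\La$ as a dense subgroup of $\G$ that maps onto $\D$, and such a subgroup is the whole of $\G$. This recovers, for our three bases, the theorem from \cite{BRS} that $\G$ is itself profinitely rigid among finitely generated groups.

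In the proof of Theorem \ref{t:fp}, finite presentability served only to make $H_2(D_0,\Z)$ finitely generated. The same argument therefore proves Theorem \ref{t:main}(1) for groups of type $\mathrm{FP}_2$.

\end{document}
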